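\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ini}{in}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }

\begin{document}
\centerline{\Large\textbf{On the rank instability of $F_2\times\Z$}}
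\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that $F_2\times\Z$ and $F_2\times F_2$ are not stable in the rank
metric over any field, even if only permutation matrices are tested. This
solves the direct product problem of Bauer, Blachar and Greenfeld, and it
determines the right-angled Artin groups that are stable in the sense of Elek
and Grabowski. Over an infinite field, one commutator of rank one can force a
correction of rank proportional to the size of the matrices.
\end{abstract}

\section{Introduction}
\subsection{Main results.}\label{main}
Let $k$ be a field and write $[A,B]=AB-BA$. If two square matrices have
different sizes, we pad the smaller one with zero rows and columns before
taking their difference.

\begin{theorem}\label{one}
Let $k$ be infinite and let $n\geq36$. There exist $X,Y,T\in GL_n(k)$ with
$$[T,X]=0,\qquad \rk\,[T,Y]=1,$$
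that have the following property. If $X',Y',T'$ are square matrices of any
common size and $[T',X']=[T',Y']=0$, then
$$\max\{\rk(X-X'),\ \rk(Y-Y'),\ \rk(T-T')\}\ \geq\ 10^{-7}n.$$
\end{theorem}

These equations are the defining relations of $F_2\times\Z$, where $F_d$ is the
free group of rank $d$. In general, an {\em asymptotic representation} of a
finitely generated group $\Gamma$ is a sequence of maps
$\sigma_j:\Gamma\to GL_{n_j}(k)$ such that, for all $g,h\in\Gamma$, the
{\em defect} $\rk\big(\sigma_j(gh)-\sigma_j(g)\sigma_j(h)\big)$ is $o(n_j)$.
The group is {\em rank-stable over $k$} if, for each such sequence, there are
homomorphisms $\rho_j:\Gamma\to GL_{n'_j}(k)$ with
$\rk(\sigma_j(g)-\rho_j(g))=o(n_j)$ for all $g$. For finitely presented groups
this is the notion studied in \cite{BBG}. The original definition of Elek and
Grabowski \cite{EG} asks for less: there $k=\C$, and only unitary $\sigma_j$
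are tested, while the $\rho_j$ remain arbitrary. We call this
{\em EG-stability}.

We say that $(\sigma_j)$ is {\em far from representations} if $n_j\to\infty$
and there are $c>0$ and a finite set $S\subset\Gamma$ such that
\begin{equation}\label{far}
\max_{s\in S}\ \rk\big(\iota\,\sigma_j(s)-\rho(s)\,\iota\big)\ \geq\ c\,n_j
\end{equation}
for every $j$, every finite dimensional representation $\rho:\Gamma\to GL(W)$,
and every injective linear map $\iota:k^{n_j}\to W$. Such a sequence violates
stability. Indeed, suppose that $\rk(\sigma_j(s)-\rho_j(s))\leq r$ for $s\in S$.
Then $n_j-n'_j\leq r$. Add at most $r$ trivial summands to $\rho_j$ and take for
$\iota$ the coordinate inclusion; then \eqref{far} gives $2r\geq cn_j$.

\begin{theorem}\label{groups}
Let $\Gamma$ be a finitely generated group of one of these types:
\begin{itemize}
\item[\textup{(a)}] a finite index subgroup of $\Gamma$ retracts onto a copy of
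$F_2\times\Z$;
\item[\textup{(b)}] $\Gamma$ contains $F_2\times\Z$, and a finite index
subgroup of $\Gamma$ embeds in a right-angled Artin group;
\item[\textup{(c)}] $\Gamma=\pi_1M$, where $M$ is a closed orientable
irreducible $3$-manifold whose JSJ decomposition has a Seifert piece, possibly
$M$ itself, with hyperbolic base orbifold.
\end{itemize}

\vi There are maps $\sigma_j:\Gamma\to\Sym(n_j)$ such that $\sigma_j(gh)$ and
$\sigma_j(g)\sigma_j(h)$ differ at $o(n_j)$ points for all $g,h$, and such that
the associated permutation matrices are far from representations over every
field. In particular, $\Gamma$ is not rank-stable over any field, and it is not
EG-stable.

\vii For types \textup{(a)} and \textup{(b)}, there is also a unitary asymptotic
representation that is far from representations over $\C$ and whose defect is
bounded in $j$ for each pair $g,h$.
\end{theorem}

Type (a) includes $F_a\times\Z^b$ and $F_a\times F_b$ for $a\geq2$, $b\geq1$.
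It includes the Baumslag--Solitar groups $BS(a,\pm a)$, $a\geq2$, which are
virtually $F_a\times\Z$. It also includes the braid groups on at least three
strands, since their pure subgroups retract onto $PB_3\cong F_2\times\Z$.

\begin{corollary}\label{raag}
\vi A right-angled Artin group on a finite graph is EG-stable if and only if it
is a free product of free abelian groups.

\vii If a virtually compact special group is EG-stable, or rank-stable over some
field, then it is hyperbolic relative to virtually abelian subgroups.
\end{corollary}

Elek and Grabowski \cite{EG} proved that $\Z^d$ is EG-stable and that Abels'
solvable groups are not. Bauer, Blachar and Greenfeld showed that rank-stability
passes to free products. They raised the problem of finding finitely presented,
residually finite, rank-stable groups or algebras whose direct or tensor product
is not rank-stable \cite[\S7]{BBG}. Free groups and free algebras have no
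relations, so they are rank-stable. Hence Theorem \ref{groups} solves the
problem for groups over every field. It does so for algebras too, since a group
is rank-stable exactly when its group algebra is \cite{BBG}. Theorem \ref{one}
adds the example $k\langle x,y\rangle\otimes k[t]$ for infinite $k$.

The closest earlier result is due to Ioana \cite{Io}. He showed that
$F_2\times\Z$, and the other examples of type (a) listed above, have almost
actions on finite sets that are far from restrictions of actions on larger
finite sets. This does not exclude a correction by linear operators.
Theorem \ref{groups}(i) excludes it, and recovers \cite[Corollary B]{Io} when
$\rho$ is a permutation representation.

\subsection{Reminder from \cite{BY}.}
Put $[m]=\{0,\ldots,m-1\}$. For a partially defined map $f$, we write $f(I)$ for
the image of the part of $I$ on which $f$ is defined. The following theorem of
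Bourgain and Yehudayoff is needed only for the construction with permutations.

\begin{theorem}\label{by}
There are $d_0\geq1$ and $0<\eps_0\leq1$ such that, for all large $m$, there
exist strictly increasing partial maps $f_1,\ldots,f_{d_0}$ from $[m]$ to $[m]$
with $|\bigcup_if_i(I)|\geq(1+\eps_0)|I|$ for all $I\subset[m]$, $|I|\leq m/2$.
\end{theorem}

We add the inverse maps to this family, keeping the notation. Applying the
theorem to $I$ or to its complement, we get
\begin{equation}\label{edge}
\sum\nolimits_i|f_i(I)\setminus I|\ \geq\ \eps_0\min(|I|,\,m-|I|)
\qquad\text{for all } I\subset[m].
\end{equation}

\subsection{Expanders with an approximate symmetry.}
For $A\in\End(V)$ and a subspace $U\subset V$, put
$\partial_A(U)=\dim(U+AU)-\dim U$. This number is zero for scalar $A$, and
\begin{equation}\label{sub}
\partial_{A+B}(U)\leq\partial_A(U)+\partial_B(U),\qquad
\partial_{AB}(U)\leq\partial_A(U)+\partial_B(U).
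\end{equation}
We call $A_1,\ldots,A_d\in\End(V)$ an {\em $\eps$-expander} if, after extension
of scalars to the algebraic closure $\bar k$, one has
$$\sum\nolimits_i\partial_{A_i}(U)\ \geq\ \eps\dim U
\qquad\text{whenever}\quad\dim U\leq\tfrac14\dim V.$$

A form of Schur's lemma, Lemma \ref{schur} below, shows that an expander and an
operator with small eigenspaces cannot be perturbed so as to commute. Both
theorems rest on the fact that they can nevertheless almost commute.

\begin{proposition}\label{key}
\vi Let $k$ be infinite, $\zeta\in k\setminus\{0,1\}$, and $n\geq1$. Let $C_+$
and $C_-$ be the companion matrices of $t^n-1$ and $t^n-\zeta$. There are
$P_1,\ldots,P_{18}\in k[C_+]$ and $Q_1,\ldots,Q_{18}\in k[C_-]$ that together
form a $1$-expander.

\vii There are $d\geq1$ and $\eps>0$ with the following property. Let $m$ be
large, let $N$ divide $m$, and let $T$ be the permutation
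$(x,y)\mapsto(x,y+1)$ of $\Omega=[m]\times\Z/N$. Then there exist permutations
$R_1,\ldots,R_d$ of $\Omega$ commuting with $T$, and subsets $D_i\subset\Omega$
with $|T(D_i)\triangle D_i|\leq2m$, such that $R_1\Pi_1,\ldots,R_d\Pi_d$ is an
$\eps$-expander on $k^\Omega$ for every field $k$. Here $\Pi_i$ is the
coordinate projection onto $k^{D_i}$.
\end{proposition}

\begin{remark}
Part (i) adapts the dimension expanders of Forbes and Guruswami \cite{FG}. It
uses the folded Wronskian count of Guruswami and Kopparty \cite{GK} and a
circulant decomposition of the kind found in \cite{GO}. Part (ii) uses the
leading term argument of Dvir and Shpilka \cite{DS} and a variant of the monotone
replacement product of \cite{DW}. The use of an expanding action that commutes
with $T$, together with an almost $T$-invariant set, follows \cite{Io}. We prove
all the versions that we need.
\end{remark}

\section{Proof of Proposition \ref{key}}
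\subsection{}
We begin with (i). Let $V$ be the space of polynomials in $t$ of degree $<n$,
and let $\ell\in V^*$ be the coefficient of $t^{n-1}$. For a monic polynomial
$g$ of degree $n$, the companion matrix is $C_g:f\mapsto tf-\ell(f)g$. Any two
companion matrices differ by a matrix of rank at most one.

Since $k$ is infinite, we can choose $q\in k^\times$ such that
$1,q,\ldots,q^{9n-1}$ are distinct. For $a=0,\ldots,8$, put
$$g_a=\prod_{i=0}^{n-1}(t-q^{an+i}),\qquad A_a=(C_{g_a})^n.$$
Thus $A_af$ is the remainder of $t^nf$ modulo $g_a$. We claim that
$A_0,\ldots,A_8$ is a $1$-expander.

Extend scalars to $\bar k$, and let $U\subset V$ have dimension $u$, with
$1\leq u\leq n/4$. The space $\widetilde U=U\oplus t^nU$ has a basis
$h_1,\ldots,h_{2u}$ of monic polynomials of distinct degrees
$e_1,\ldots,e_{2u}<2n$. Consider
$$\Delta(t)=\det\big(h_l(q^jt)\big)_{0\leq j<2u,\ 1\leq l\leq2u}.$$
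The coefficient of $t^{e_1+\cdots+e_{2u}}$ is the Vandermonde determinant of the
distinct elements $q^{e_l}$. Hence $\Delta\neq0$, and $\deg\Delta\leq4un$.

Reduction modulo $g_a$ maps $\widetilde U$ onto $U+A_aU$, so its kernel has
dimension $u_a=u-\partial_{A_a}(U)$. A change of basis in $\widetilde U$
multiplies $\Delta$ by a nonzero constant. For a given $a$, we may therefore
compute $\Delta$ in a basis containing $u_a$ multiples of $g_a$. The
corresponding columns vanish at $t=q^{an+i}$ for $0\leq i\leq n-2u$. So $\Delta$
vanishes to order at least $u_a$ at more than $n/2$ points, and these sets of
points are disjoint for different $a$. It follows that
$\frac n2\sum_au_a\leq4un$. Hence
$$\sum\nolimits_a\partial_{A_a}(U)=9u-\sum\nolimits_au_a\ \geq\ u,$$
as claimed.

\subsection{}
We now work over $k$ and consider the linear map $\nabla(A)=C_+A-AC_-$ on
$\End(V)$. It is injective: if $C_+A=AC_-$, then $A=C_+^nA=AC_-^n=\zeta A$.
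For $P\in k[C_+]$ and $Q\in k[C_-]$ we have
$$\nabla(PQ)=P(C_+-C_-)Q=(1-\zeta)\,P(1)\otimes(\ell\circ Q).$$
The vector $1\in V$ is cyclic for $C_+$. The covector $\ell$ is cyclic for
$C_-$, because $\ell(C_-^it^j)$ equals $0$ for $i+j<n-1$ and $1$ for $i+j=n-1$.
Thus every matrix of rank at most one has the form $\nabla(PQ)$.

Since $A_a$ commutes with $C_{g_a}$, the matrix
$$\nabla(A_a)=(C_+-C_{g_a})A_a-A_a(C_--C_{g_a})$$
has rank at most two. By injectivity of $\nabla$, we can write
$A_a=P_{2a+1}Q_{2a+1}+P_{2a+2}Q_{2a+2}$ with $P_l\in k[C_+]$ and
$Q_l\in k[C_-]$. Part (i) now follows from \eqref{sub}.

\subsection{}
We turn to (ii). Identify $\Z/N$ with $[N]$ and order $\Omega$
lexicographically, comparing the coordinate $x$ first. For $i\leq d_0$, extend
the map $f_i$ of \eqref{edge} to a permutation $\bar f_i$ of $[m]$, and put
$$R_i(x,y)=(\bar f_i(x),y),\qquad D_i=\operatorname{dom}(f_i)\times\Z/N.$$
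Next, let $\Psi(x,y)=(x,y+x)$. Let $D$ be the set of pairs $(x,y)$ with
$y+\bar x<N$, where $\bar x\in[N]$ is the residue of $x$ and the sum is taken in
$\Z$. We set $d=d_0+2$ and
$$R_{d-1}=R_d=\Psi,\qquad D_{d-1}=D,\qquad D_d=\Omega\setminus D.$$
Each $R_i$ commutes with $T$ and is strictly increasing on $D_i$. Each $D_i$
meets each of the $m$ cycles of $T$ in an interval, so
$|T(D_i)\triangle D_i|\leq2m$. We claim that
\begin{equation}\label{sets}
\sum\nolimits_i|R_i(I\cap D_i)\setminus I|\ \geq\ \tfrac{\eps_0}3\,|I|
\qquad\text{for } I\subset\Omega,\ |I|\leq mN/4.
\end{equation}

Let $\alpha$ be the sum of the first $d_0$ terms on the left. The last two terms
add up to $\beta=|\Psi(I)\setminus I|$. Let $E$ be the set of $y\in\Z/N$ such
that $(x,y)\in I$ for more than $m/2$ values of $x$. Then $|E|\leq N/2$. Put
$I'=[m]\times E$ and $\delta=|I\triangle I'|$. Applying \eqref{edge} for each
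$y$ gives $\alpha\geq\eps_0\delta$. As $x$ runs over $[m]$, each residue modulo
$N$ occurs $m/N$ times. Therefore
$$\beta+\delta\ \geq\ |\Psi(I')\setminus I'|
=\tfrac mN\,|E|\,(N-|E|)\ \geq\ \tfrac12|I'|.$$
Hence $|I|\leq|I'|+\delta\leq2\beta+3\delta\leq3(\alpha+\beta)/\eps_0$, which is
\eqref{sets}.

Finally, let $k$ be any field. For $0\neq v\in\bar k^\Omega$, let $\ini(v)$ be
the largest element of the support of $v$. For a subspace $U$, the set
$\ini(U)=\{\ini(v):0\neq v\in U\}$ has $\dim U$ elements. If $\ini(v)\in D_i$,
then $\ini(R_i\Pi_iv)=R_i(\ini(v))$, since $R_i$ is increasing on $D_i$. With
$I=\ini(U)$, this gives
$\partial_{R_i\Pi_i}(U)\geq|R_i(I\cap D_i)\setminus I|$. So \eqref{sets} proves
(ii), with $\eps=\eps_0/3$.\qed

\section{Proof of Theorem \ref{one}}
\subsection{A form of Schur's lemma.}
In the next lemma, the basic case is $B_0=1$ and $\jmath=\iota$. The extra
generality is used to obtain a commutator of rank one.

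\begin{lemma}\label{schur}
Let $A_1,\ldots,A_d$ be an $\eps$-expander on $V\neq0$. Let $T\in\End(V)$ have
eigenspaces of dimension at most $\kappa$ over $\bar k$. Let $W$ be finite
dimensional, and let $T'\in\End(W)$ commute with $B_0,\ldots,B_d\in\End(W)$.
Let $\iota,\jmath:V\to W$ be linear maps, with $\iota$ injective. Suppose that
each of the maps
$$\iota T-T'\iota,\qquad B_0\jmath-\iota,\qquad B_i\jmath-\iota A_i,\qquad
B_i|_{\ker B_0}\qquad(1\leq i\leq d)$$
has rank at most $r$. Then $\frac14\dim V<(3d/\eps+1)\,r+\kappa$.
\end{lemma}

\begin{proof}
We may assume that $k=\bar k$. Let $\lambda_1,\ldots,\lambda_w$ be the
eigenvalues of $T'$, listed with multiplicities. Put
$$\Theta_j=(T'-\lambda_1)\cdots(T'-\lambda_j),\qquad U_j=\ker(\Theta_j\iota).$$
Then $0=U_0\subset U_1\subset\cdots\subset U_w=V$.

If $u\in U_j$ and $\iota Tu=T'\iota u$, then $(T-\lambda_j)u\in U_{j-1}$. Hence
\begin{equation}\label{step}
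\dim U_j\leq\dim U_{j-1}+r+\kappa.
\end{equation}

Next, fix $i$ and $j$. The vectors $u\in U_j$ with $B_0\jmath u=\iota u$ and
$B_i\jmath u=\iota A_iu$ form a subspace of codimension at most $2r$ in $U_j$.
For such $u$ we have $B_0\Theta_j\jmath u=\Theta_j\iota u=0$, and therefore
$$\Theta_j\iota A_iu=B_i\Theta_j\jmath u\ \in\ B_i(\ker B_0).$$
The last space has dimension at most $r$. So $A_i$ maps a subspace of
codimension at most $3r$ in $U_j$ into $U_j$, that is,
$\partial_{A_i}(U_j)\leq3r$.

Take the least $j$ with $\dim U_j>\frac14\dim V$. Expansion gives
$\dim U_{j-1}\leq3dr/\eps$, and the lemma follows from \eqref{step}.
\end{proof}

\subsection{}
Put $h=\lfloor n/36\rfloor\geq n/72$ and apply Proposition \ref{key}(i) to
$V=k^h$. Denote the matrices $P_1,\ldots,P_{18},Q_1,\ldots,Q_{18}$, in this
order, by $X_1,\ldots,X_{36}$. Adding scalars does not affect expansion, so we
may assume that they are invertible. On $V^{36}$ define
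$$X=\diag(X_1,\ldots,X_{36}),\qquad
T=\diag(\underbrace{C_+,\ldots,C_+}_{18},\underbrace{C_-,\ldots,C_-}_{18}),
\qquad Y=1+J,$$
where $J(v_1,\ldots,v_{36})=(v_2,\ldots,v_{36},0)$. Extend $X,Y,T$ by the
identity to $k^n$. They are invertible and $[T,X]=0$. The only nonzero block of
$[T,Y]$ is $C_+-C_-$, which has rank one.

Let $X',Y',T'$ be as in the theorem, and let $r$ be the maximum of the three
ranks. Padding with zeros, we regard all six matrices as operators on one space
$W\supset V^{36}$. The relations $[T',X']=[T',Y']=0$ still hold, and so
$r\geq1$. Put
$$M_0=(Y-1)^{35}\,Y,\qquad M_l=(Y-1)^{l-1}X(Y-1)^{36-l}\quad(1\leq l\leq36).$$
These operators vanish on the coordinate complement of $V^{36}$. With $X_0=1$,
they are given on $V^{36}$ by
$$M_l(v_1,\ldots,v_{36})=(X_lv_{36},0,\ldots,0),\qquad0\leq l\leq36.$$
In particular, $M_l$ vanishes on $\ker M_0$. Moreover $M_l\jmath=\iota X_l$,
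where $\iota,\jmath:V\to W$ are the inclusions of the first and of the last
summand of $V^{36}$.

Define $B_l$ by the same formulas as $M_l$, with $X',Y'$ in place of $X,Y$. Then
$B_l$ commutes with $T'$. Each formula has $36$ factors, so
$\rk(B_l-M_l)\leq36r$. The operator $B_l$ vanishes on
$$\ker B_0\,\cap\,\ker(B_0-M_0)\,\cap\,\ker(B_l-M_l),$$
so its restriction to $\ker B_0$ has rank at most $72r$. Finally,
$\rk(\iota C_+-T'\iota)\leq r$, and the eigenspaces of $C_+$ are lines.
Lemma \ref{schur} gives
$$h/4<(3\cdot36+1)\cdot72r+1\leq7849\,r.$$
Hence $r>n/(288\cdot7849)>10^{-7}n$.\qed

\section{Proof of Theorem \ref{groups} and Corollary \ref{raag}}
\subsection{Virtual retractions.}
We first show that groups of type (b) are of type (a). We use M.~Hall's theorem
\cite{Ha}: a finitely generated subgroup of a free group of finite rank is a
free factor, hence a retract, of a subgroup of finite index.

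\begin{lemma}\label{retract}
Let $A$ be a right-angled Artin group on a finite graph, and let $K\subset A$ be
free of rank $e\in\{1,2\}$. Then some subgroup of $K$ that is free of rank $e$
is a retract of a finite index subgroup of $A$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Fix a vertex $v$. Let $G$ be the
subgroup generated by the other vertices, and $L\subset G$ the subgroup
generated by the neighbours of $v$. The presentation of $A$ shows that
$A=\Phi\rtimes G$, where $\Phi$ is the free group on the $G$-set $G/L$. If
$K\cap\Phi=1$, then $K$ projects isomorphically to a subgroup of $G$. In this
case we pull back the retraction given by the induction hypothesis.

Otherwise $K\cap\Phi$ is a nontrivial normal subgroup of $K$, so it contains a
free group $K_1$ of rank $e$. The generators of $K_1$ involve finitely many
elements of $G/L$. The subgroup $L$ is a retract of the residually finite group
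$G$, so it is closed in the profinite topology. Hence these elements stay
distinct in $G/L'$ for some finite index subgroup $L'\supset L$. Let $G'$ be the
kernel of the action of $G$ on $G/L'$. There is a homomorphism from
$\Phi\rtimes G'$ to the free group on $G/L'$ that kills $G'$ and is injective on
$K_1$. It remains to apply Hall's theorem to the image of $K_1$.
\end{proof}

Let $\Gamma$ be of type (b), and let $\Gamma_1\subset A$ have finite index in
$\Gamma$. Since $\Gamma_1$ is finitely generated, we may take the graph of $A$
to be finite. The group $\Gamma_1$ contains a product $K\times Z$ with
$K\cong F_2$ and $Z\cong\Z$. By the lemma, after shrinking $K$ and $Z$, we have
retractions $r_1:A_1\to K$ and $r_2:A_2\to Z$ of finite index subgroups of $A$.

Put $Z'=Z\cap A_1$. The group $r_1(Z')$ is central in $K$, so it is trivial.
Choose $K'\cong F_2$ in the commutator subgroup of $K\cap A_2$; then
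$r_2(K')=1$. Thus the homomorphism
$$(r_1,r_2):\ \Gamma_1\cap A_1\cap A_2\longrightarrow K\times Z$$
is the identity on $K'\times Z'$. By Hall's theorem, a finite index subgroup
$K''\subset K$ retracts onto $K'$. The preimage of $K''\times Z'$ has finite
index in $\Gamma$ and retracts onto $K'\times Z'$. So $\Gamma$ is of type (a).

\subsection{Reduction to an amalgam.}\label{reduce}
Given a group $G$, an element $z\in G$ of infinite order, and $e\geq2$, put
$$\Lambda=G*_{\langle z\rangle}\big(F_e\times\langle z\rangle\big)
=\langle\,G,a_1,\ldots,a_e\mid a_iz=za_i\,\rangle.$$

\begin{lemma}\label{amalgam}
Let $\Gamma$ be as in Theorem \ref{groups} and let $e\geq2$. There exist a finite
index subgroup $\Gamma_0\subset\Gamma$ containing $F_e\times\langle z\rangle$, a
group $\Lambda$ as above with $G$ residually finite, and a homomorphism
$\pi:\Gamma_0\to\Lambda$ that is the identity on $F_e\times\langle z\rangle$.
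For types \textup{(a)} and \textup{(b)} one may take $G=\langle z\rangle$.
\end{lemma}

\begin{proof}
For types (a) and (b), it suffices to note that $F_e$ embeds in $F_2$ with
finite index.

Consider type (c). The Seifert piece has a finite cover that is a circle bundle
over an orientable surface of genus $>e$. Every further finite cover has the
same property. By \cite[Theorem A]{WZ}, the profinite topology of $\pi_1M$
induces the full profinite topology on the fundamental group of each JSJ piece.
So in some finite cover $M_0$ of $M$, a component of the preimage of the Seifert
piece is such a bundle. Put $\Gamma_0=\pi_1M_0$.

In the interior of the base of this bundle, choose a subsurface $\Sigma$ of
genus $e$ with one boundary circle. Its preimage is $\Sigma\times S^1$. Let
$\overline M$ be the closed manifold obtained from $M_0$ by replacing
$\Sigma\times S^1$ with $D^2\times S^1$, and put $G=\pi_1\overline M$. This
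group is residually finite by \cite{He} and geometrization. The modified piece
is a circle bundle over a surface of positive genus. Hence its boundary tori, if
any, remain incompressible, and its fibre $z$ has infinite order in $G$.

Write $\pi_1\Sigma=\langle a_1,b_1,\ldots,a_e,b_e\rangle$, with boundary word
$\prod a_ib_ia_i^{-1}b_i^{-1}$. Map $\pi_1(\Sigma\times S^1)$ onto
$F_e\times\langle z\rangle$ by killing the $b_i$. Map the fundamental group of
the complement to $G$ by the inclusion in $\overline M$. Both maps kill
$\partial\Sigma$ and send the fibre to $z$. By van Kampen's theorem they define
$\pi$.
\end{proof}

It is now enough to prove the theorem for $\Lambda$, for one value of $e$
independent of $G$, with $S=\{z,a_1,\ldots,a_e\}$ in \eqref{far}. Indeed, let
$\sigma:\Lambda\to GL_n(k)$ be a map. Choose a representative $s_c$ of each coset
$c\in\Gamma/\Gamma_0$, with $1$ representing $\Gamma_0$. Define
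$\widetilde\sigma$ on $k^{\Gamma/\Gamma_0}\otimes k^n$ by
$$\widetilde\sigma(g)(c\otimes v)
=gc\otimes\sigma\big(\pi(s_{gc}^{-1}\,g\,s_c)\big)v.$$
If $\sigma$ takes values in permutation matrices, or in unitary matrices, then so
does $\widetilde\sigma$. The defect of $\widetilde\sigma$ at a pair $g,h$ is the
sum of the defects of $\sigma$ at $[\Gamma:\Gamma_0]$ pairs that depend only on
$g,h$. The same holds for the number of points of disagreement in the
permutation case. Finally, for $s\in S$, the operator $\widetilde\sigma(s)$
preserves the summand $c=\Gamma_0$ and acts there as $\sigma(s)$. Restricting
$\iota$ to this summand, we see that \eqref{far} passes from $\sigma$ to
$\widetilde\sigma$, with the constant divided by $[\Gamma:\Gamma_0]$.

\subsection{Permutations.}
Take $d$ and $\eps$ from Proposition \ref{key}(ii), and put $e=2d+1$. Since $G$
is residually finite, it has finite quotients $\overline G$ in which the order
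$N$ of $z$ is arbitrarily large. Put $m=|\overline G|$, a multiple of $N$. Let
$G$ act on the disjoint union of $N$ copies of $\overline G$. Then $z$ has $m$
cycles of length $N$, so we may identify this set with $\Omega$ in such a way
that $z$ acts as $T$.

Let $G*F_e$ act on the set $\Omega\times\{1,2,3\}$, of size $n=3mN$, as follows.
The group $G$ acts on the first factor. For $1\leq i\leq d$, the generator $a_i$
acts as $R_i$ on the first factor. The generator $a_{d+i}$ exchanges
$(\omega,1)$ and $(\omega,2)$ for $\omega\in D_i$ and fixes all other points.
The generator $a_e$ exchanges $(\omega,2)$ and $(\omega,3)$ for all $\omega$.

Each defining relator $a_iza_i^{-1}z^{-1}$ of $\Lambda$ moves at most $4m$
points. Fix a set-theoretic section $\Lambda\to G*F_e$ that is the identity on
$S$. Composing it with the action, we get a map $\sigma:\Lambda\to\Sym(n)$. For
fixed $g,h$, the permutation $\sigma(gh)^{-1}\sigma(g)\sigma(h)$ is given by a
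fixed product of conjugates of the relators and their inverses. So it moves
$O(m)$ points, and this is $o(n)$ as $N\to\infty$.

Let $k$ be any field, and let $v_1,v_2,v_3$ be the standard basis of $k^3$.
Consider the subspace
$$V=k^\Omega\otimes(v_1-v_2)\ \subset\ k^\Omega\otimes k^3=k^n.$$
The operator $\sigma(z)$ acts on $V\cong k^\Omega$ as $T$, whose eigenspaces
have dimension at most $m$. The transposition $(23)$ sends $v_1-v_2$ to
$v_1-v_3$, and $1-(12)$ sends $v_1-v_3$ to $v_1-v_2$. Hence
$$\sigma(a_i)\,\big(1-\sigma(a_{d+i})\big)\,\sigma(a_e)$$
preserves $V$ and acts there as $R_i\Pi_i$.

Now let $\rho$ and $\iota$ be as in \eqref{far}, and let $r$ be the left hand
side of that inequality. The operators
$B_i=\rho(a_i)(1-\rho(a_{d+i}))\rho(a_e)$ commute with $T'=\rho(z)$, and the map
$B_i\iota-\iota R_i\Pi_i$ has rank at most $3r$ on $V$. Lemma \ref{schur}, with
$B_0=1$ and $\jmath=\iota$, gives
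$$mN/4<(3d/\eps+1)\cdot3r+m.$$
For $N\geq8$ this yields $r\geq cn$, with $c=1/(72(3d/\eps+1))$. This proves
part (i) of Theorem \ref{groups}.

\subsection{Unitary matrices.}
Apply Proposition \ref{key}(i) with $k=\C$ and $\zeta=-1$. The matrices $C_\pm$
are unitary, so each of the algebras $\C[C_\pm]$ is diagonal in an orthonormal
basis. Any complex number of modulus at most $2$ is a sum of two numbers of
modulus one. Hence each element of $\C[C_\pm]$ is a scalar multiple of a sum of
two unitary elements of the same algebra. By \eqref{sub}, we obtain a
$1$-expander $A_1,\ldots,A_{72}$ of unitary matrices, each commuting with $C_+$
or with $C_-$. As $\rk(C_+-C_-)=1$, we have $\rk\,[C_+,A_i]\leq2$.

Take $e=72$, so that $\Lambda=F_{72}\times\langle z\rangle$, and put
$$\sigma(wz^l)=w(A_1,\ldots,A_{72})\,C_+^l,\qquad w\in F_{72},\ l\in\Z.$$
The defect of $\sigma$ at any fixed pair is bounded independently of $n$. If $r$
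is the left hand side of \eqref{far}, then Lemma \ref{schur}, with $B_0=1$,
$\jmath=\iota$ and $B_i=\rho(a_i)$, gives $n/4<217r+1$. So $r\geq n/1736$ for
$n\geq8$. This proves part (ii).\qed

\subsection{Proof of Corollary \ref{raag}.}
If some connected component of the graph is not complete, then the graph has an
induced path on three vertices. Killing the other generators retracts the group
onto $F_2\times\Z$, and Theorem \ref{groups} applies.

Otherwise the group is a free product of finitely many groups $\Z^d$, each of
which is EG-stable by \cite{EG}. Given a unitary asymptotic representation,
correct it on each free factor. The resulting representations have dimensions
$n_j+o(n_j)$. After adding $o(n_j)$ trivial summands they have equal dimensions,
and together they define the required representation of the free product. This
proves (i).

By \cite[Theorem 1.5]{Ge}, a virtually compact special group that is not
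hyperbolic relative to virtually abelian subgroups contains $F_2\times\Z$.
Special groups embed in right-angled Artin groups \cite{HW}, so such a group is
of type (b). This proves (ii).\qed

\end{document}
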